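\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=30truemm,right=30truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

{\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ques}[dfn]{Question}
{\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Ord}{\operatorname{Ord}}
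\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\spec}{\operatorname{Spec}_{\triangle}}
\newcommand{\sspec}{\operatorname{Spec}_{\triangle}^{\mathsf{Ser}}}
\newcommand{\tspec}{\operatorname{Spec}_{\triangle}^{\mathsf{tf}}}
\newcommand{\bspec}{\operatorname{Spec}_{\otimes}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\defeq}{:=}

\begin{document}
\title{Prime thick subcategories and ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Matsui spectrum of a smooth projective variety has finite dimension only for a point, the projective line and elliptic curves. In every other case it contains the Riemann--Zariski space of every function field over the ground field. For curves of genus at least two, we determine which lattices occur above a prime thick subcategory. We also show that the Serre invariant locus has infinite dimension for every variety of dimension at least two with torsion canonical bundle, which disproves the dimension formula conjectured by Ito.
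\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Balmer \cite{balmer} recovered a noetherian scheme from the prime ideals of its tensor triangulated category of perfect complexes. Matsui \cite{matsui} found a notion of prime that needs no tensor product, and so attached a topological space $\spec\cT$ to every triangulated category $\cT$. If $X$ is a smooth projective variety, then $\spec\Db(X)$ contains the Balmer spectrum of each Fourier--Mukai partner of $X$. The union of these subspaces over all partners and all equivalences is the {\it Fourier--Mukai locus} \cite{ito}. One would like to know what the whole space looks like, and how the partners can be recognized in it.

Two cases are well understood. The spectrum of $\bP^1$ is $\bP^1\sqcup\bZ$ \cite[Example 4.10]{matsui}, and Hirano and Ouchi \cite{ho1} showed that the spectrum of an elliptic curve is a disjoint union of elliptic curves. Little is known beyond these cases; see \cite{hko,stevenson}. Hirano and Ouchi also introduced the Serre invariant locus $\sspec\Db(X)$. Ito \cite{ito} conjectured that it coincides with the Fourier--Mukai locus, and in particular that
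\begin{equation}\label{eq:ito}
\dim\sspec\Db(X)=\dim X.
\end{equation}
The two loci were later shown to differ for K3 surfaces of Picard number one \cite{ho2}.

\subsection{Results}
We show that the two known cases are the only ones of their kind. Let $X$ be a smooth projective variety over an algebraically closed field $k$ of any characteristic.

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:dichotomy}]\label{intro:main}
The space $\spec\Db(X)$ has finite Krull dimension if and only if $X$ is a point, $\bP^1$ or an elliptic curve. In all other cases, it contains the Riemann--Zariski space of every finitely generated field extension of $k$ as a subspace.
\end{thm}

Thus the spectrum of a single curve of genus two contains the spaces of valuations of all varieties, of all dimensions. The appearance of valuations has a structural reason: on a curve, the thick subcategories above a prime behave like the prime ideals of a valuation ring.

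\begin{thm}[Theorem \ref{thm:curve}, Corollary \ref{cor:FM}]\label{intro:curve}
Let $X$ be a curve of genus at least two.
\begin{itemize}
\item[$(1)$] The lattices $\Th(\Db(X)/\cP)$, for $\cP$ prime, are exactly the lattices of lower sets of totally ordered sets of cardinality at most $|k|$ that have a least and a greatest element.
\item[$(2)$] A point of $\spec\Db(X)$ lies in the Fourier--Mukai locus if and only if it has a neighborhood of finite dimension.
\end{itemize}
\end{thm}

The new primes can be chosen to be Serre invariant under a hypothesis on the Kodaira dimension $\kappa(X)$.

\begin{thm}[Theorem \ref{thm:serre}]\label{intro:serre}
If $X$ has a good minimal model and $\kappa(X)\leq\dim X-2$, then $\sspec\Db(X)$ has infinite dimension.
\end{thm}

So \eqref{eq:ito} fails for all K3 and Enriques surfaces, and for all abelian and Calabi--Yau varieties of dimension at least two.

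The proofs take place in the category of coherent sheaves modulo codimension two, which is hereditary \cite{mp}. Our primes are categories of semistable objects in the sense of King \cite{king}, except that the stability function takes values in an arbitrary totally ordered abelian group $\Gamma$. Convex subgroups of $\Gamma$ then give larger thick subcategories. The main task is to control all the remaining thick subcategories, and we do this by a comparability theorem (Theorem \ref{thm:comparable}). The description of thick subcategories on curves by their simple objects is due to Elagin and Lunts \cite{el}. Stability with respect to abstract orders was considered by Rudakov \cite{rudakov}, and Schofield's localizations of hereditary rings at rank functions \cite{schofield} are an archimedean precedent for our construction.

\subsection{Notation and Convention}
\begin{itemize}
\item A variety is an integral separated scheme of finite type over a field. We write $\Db(X)$ for $\Db(\coh X)$.
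\item The dimension of a topological space is its Krull dimension.
\item An {\it ordered group} is a totally ordered abelian group. A subgroup $\Delta$ is {\it convex} if $0\leq\gamma\leq\delta$ and $\delta\in\Delta$ imply $\gamma\in\Delta$.
\item For a class $\cP$ of objects, $\Hom(\cP,E)=0$ means that $\Hom(M,E)=0$ for all $M\in\cP$, and likewise for $\Hom(E,\cP)=0$. No shifts are involved.
\end{itemize}

\section{Thick subcategories in codimension one}

\subsection{Prime thick subcategories}
Let $\cT$ be an essentially small triangulated category, and let $\Th(\cT)$ be its lattice of thick subcategories.

\begin{dfn}[\cite{matsui}; see also \cite{hko,ito}]
A thick subcategory $\cP$ is {\it prime} if there is a smallest thick subcategory strictly containing it. The {\it Matsui spectrum} $\spec\cT$ is the set of primes, with the sets
\[
U(E)\defeq\{\cP\mid E\in\cP\}\qquad(E\in\cT)
\]
as a basis of open subsets.
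\end{dfn}

The closure of a point $\cP$ consists of the primes contained in $\cP$. Hence a chain of $n+1$ primes in a subspace forces that subspace to have dimension at least $n$. Recall also that $\Th(\cT/\cP)$ is the lattice of thick subcategories of $\cT$ containing $\cP$.

\subsection{Sheaves modulo codimension two}
Unless stated otherwise, until the end of Section \ref{sec:ordered} we assume that $X$ is one of the following:
\begin{itemize}
\item[(A)] a normal projective variety of dimension at least two over an infinite field $k$;
\item[(B)] a smooth projective curve of genus $g\geq2$ over an algebraically closed field $k$.
\end{itemize}
The generality in (A) is needed in Section \ref{sec:serre}. We fix a very ample line bundle $\cO(1)$.

Let $\cA=\cA(X)$ be the quotient of $\coh X$ by the sheaves supported in codimension at least two. This is a noetherian abelian category, equal to $\coh X$ in case (B). An object is {\it torsion} if it has rank zero. Torsion free objects are represented by reflexive sheaves, so the Hom-spaces between them are finite dimensional.

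The first part of the next lemma is proved in \cite{mp} for smooth $X$.

\begin{lem}\label{lem:A}
The following hold in $\cA$.
\begin{itemize}
\item[$(1)$] We have $\Ext^i=0$ for $i\geq2$.
\item[$(2)$] If $E$ has a non-zero torsion subobject and $F\neq0$ is torsion free, then $\Hom(F,E)\neq0$ and $\Ext^1(E,F)\neq0$.
\item[$(3)$] In case {\rm(A)}, for non-zero morphisms $E'\to E$ and $F\to F'$ of torsion free objects, the map $\Ext^1(E,F)\to\Ext^1(E',F')$ has infinite rank. In particular, $\Ext^1(E,F)$ is infinite dimensional.
\end{itemize}
\end{lem}

By (1), the map $\Ext^1(E,F)\to\Ext^1(E',F')$ is surjective whenever $E'$ is a subobject of $E$ and $F'$ is a quotient of $F$. We use this without comment when we lift extension classes.

\begin{proof}
The category $\cA$ is the filtered colimit of the categories $\coh U$, where $U$ runs over the regular open subsets with complement of codimension at least two. The intersection $X^{(1)}$ of these subsets is a noetherian space of dimension one, whose local rings are discrete valuation rings and a field. Passing to the colimit gives
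\[
\Ext^i_{\cA}(E,F)=H^i\bigl(X^{(1)},\mathbf{R}\mathcal{H}om(E,F)\bigr).
\]
On $X^{(1)}$ the sheaf $\mathcal{E}xt^1(E,F)$ is supported at finitely many closed points, and the higher $\mathcal{E}xt$ sheaves vanish. This proves (1). If $T\neq0$ is torsion and $F\neq0$ is torsion free, a computation over the discrete valuation rings gives
\begin{equation}\label{eq:torsion}
\Hom(F,T)\neq0,\qquad\Ext^1(F,T)=0,\qquad\Ext^1(T,F)\neq0.
\end{equation}
This proves (2).

For (3), take $a\gg0$ and morphisms $\cO(-a)\to E'$ and $F'\to\cO(a)$ such that the composites $\cO(-a)\to E$ and $F\to\cO(a)$ are non-zero. The first composite is injective and the second has torsion cokernel. By (1) and \eqref{eq:torsion}, the induced map
\[
\Ext^1(E,F)\to\Ext^1(\cO(-a),\cO(a))=\varinjlim_U H^1(U,\cO(2a))
\]
is surjective. It remains to see that its target is infinite dimensional.

Choose $s,t\in H^0(\cO(1))$ whose common zero locus $Z$ has codimension two, a generic point $p$ of $Z$, and $h\in H^0(\cO(1))$ not vanishing at $p$. Consider the \v Cech classes
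\[
h^{2a+j+1}/(s^jt)\in H^1(X\setminus Z,\cO(2a))\qquad(j\geq1).
\]
Every $U$ contains the punctured spectrum of $\cO_{X,p}$, so the colimit maps to the local cohomology $H^2_p(\cO_{X,p})$. Since $X$ is normal, $s,t$ is a regular sequence in $\cO_{X,p}$. The image of the $j$-th class is therefore killed by $s^j$ and not by $s^{j-1}$. Hence these images are linearly independent.
\end{proof}

In case (B), the role of (3) is played by the Riemann--Roch formula for vector bundles:
\begin{equation}\label{eq:RR}
\dim\Hom(E,F)-\dim\Ext^1(E,F)=\rk(E)\rk(F)\bigl(\mu(F)-\mu(E)-(g-1)\bigr).
\end{equation}

\subsection{Wide subcategories}
A full additive subcategory of $\cA$ is {\it wide} if it is closed under kernels, cokernels and extensions. It is then also closed under images and direct summands.

The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite{miyachi}. Moreover, taking cohomology identifies the thick subcategories of the bounded derived category of a hereditary abelian category with its wide subcategories \cite{bruning}. Together these give the following.

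\begin{prop}\label{prop:wide}
The assignment
\[
\cW\mapsto\{E\in\Db(X)\mid \text{the image of $\mathcal{H}^i(E)$ in $\cA$ lies in $\cW$ for all $i$}\}
\]
is an order isomorphism from the wide subcategories of $\cA$ to the thick subcategories of $\Db(X)$ that contain all objects supported in codimension at least two.
\end{prop}

We identify the two sides. Thus $\cW$ is prime if and only if there is a smallest wide subcategory strictly containing it.

\begin{dfn}
A wide subcategory is {\it torsion free} if it is non-zero and all its objects are torsion free. We write $\tspec\Db(X)$ for the subspace of $\spec\Db(X)$ consisting of the torsion free primes.
\end{dfn}

In case (B), a wide subcategory $\cW\neq\cA$ that contains a non-zero vector bundle is torsion free \cite[Corollary 4.2]{el}. Moreover, by \cite[Corollaries 4.6 and 4.7]{ho1} there is a decomposition into open subsets
\begin{equation}\label{eq:curve}
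\spec\Db(X)=\bspec\Db(X)\sqcup\tspec\Db(X),
\end{equation}
where $\bspec\Db(X)\cong X$ is the Balmer spectrum.

A {\it brick} is an object whose endomorphism ring is a division ring. In this paper, a {\it semibrick} is a non-empty set $\Sigma$ of torsion free bricks with no non-zero morphisms between distinct members. The extension closure $\Filt\Sigma$ of a semibrick is a torsion free wide subcategory whose simple objects are the members of $\Sigma$ \cite{ringel}. Conversely, in a torsion free wide subcategory the length of an object is at most its rank. So every such subcategory is of this form.

\section{Complete wide subcategories}

\subsection{Comparability}
For a torsion free wide subcategory $\cP$, let $\Sub\cP$ and $\Fac\cP$ be the classes of subobjects and of quotients, taken in $\cA$, of objects of $\cP$.

\begin{dfn}
An object $E\in\cA$ is {\it orthogonal} to $\cP$ if $\Hom(\cP,E)=0$ and $\Hom(E,\cP)=0$. A wide subcategory $\cP$ is {\it complete} if it is torsion free and no non-zero object is orthogonal to it.
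\end{dfn}

Clearly a torsion free wide subcategory containing a complete one is complete.

\begin{lem}\label{lem:complete}
Let $\cP$ be a torsion free wide subcategory.
\begin{itemize}
\item[$(1)$] The classes $\Sub\cP$ and $\Fac\cP$ are closed under extensions.
\item[$(2)$] An object of minimal rank among the non-zero objects orthogonal to $\cP$ is a torsion free brick. In particular, $\Filt\Sigma$ is complete for every maximal semibrick $\Sigma$.
\item[$(3)$] Suppose that $\cP$ is complete. If $\Hom(\cP,E)=0$, then $E\in\Sub\cP$. If $\Hom(E,\cP)=0$, then $E\in\Fac\cP$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Consider an extension of $E''\subseteq M''$ by $E'\subseteq M'$, with $M',M''\in\cP$. Push its class forward to $\Ext^1(E'',M')$ and lift it to $\Ext^1(M'',M')$. The resulting object of $\cP$ contains the given extension. The case of $\Fac\cP$ is dual.

(2) Such an object $E$ is torsion free by Lemma \ref{lem:A}(2). The image of a non-zero endomorphism of $E$ is again orthogonal to $\cP$, so it has the same rank as $E$, and the endomorphism is injective. Thus $\End(E)$ is a finite dimensional algebra without zero divisors.

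(3) Suppose $\Hom(\cP,E)=0$, and choose $K\subseteq E$ of minimal rank with $E/K\in\Sub\cP$. By (1), the kernel of a non-zero morphism from $K$ to an object of $\cP$ would contradict this choice. So $K$ is orthogonal to $\cP$, and $K=0$.

Suppose $\Hom(E,\cP)=0$, and let $K$ be the largest subobject of $E$ in $\Fac\cP$. By (1) we have $\Hom(\cP,E/K)=0$. So $E/K$ is orthogonal to $\cP$, and $K=E$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm:comparable}
Let $\cW_1$ and $\cW_2$ be wide subcategories containing a common complete subcategory, and suppose that $\cW_1$ is torsion free. Then $\cW_1\subseteq\cW_2$ or $\cW_2\subseteq\cW_1$.
\end{thm}
\begin{proof}
The intersection $\cP\defeq\cW_1\cap\cW_2$ is complete. Suppose that it differs from both $\cW_1$ and $\cW_2$.

{\it Step 1.} Let $S$ be a simple object of $\cW_1$ that is not in $\cP$. Call $S$ {\it upper} if $S\in\Fac\cP$ and {\it lower} if $S\in\Sub\cP$. By completeness there is a non-zero morphism, in one direction or the other, between $S$ and a simple object $M$ of $\cP$. So $S$ is upper or lower. It is not both, since then it would be the image of a morphism in $\cP$.

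The object $M$ is not simple in $\cW_1$. Its simple quotients in $\cW_1$ are therefore upper, and its simple subobjects are lower. In particular, both kinds exist.

{\it Step 2. If $T$ is an upper object of $\cW_1$, then $\Hom(T,\cW_2)=0$.}

Let $f\colon T\to W$ be non-zero with $W\in\cW_2$, and choose an epimorphism $M'\to T$ with $M'\in\cP$. The image of $f$ is the image of $M'\to W$, so it lies in $\cW_2$. As $T$ is simple in $\cW_1$ and $\Ker f\neq T$, we have $\Hom(\cP,\Ker f)=0$. By Lemma \ref{lem:complete}(3), $\Ker f$ embeds in an object of $\cP$. It is also a quotient of $\Ker(M'\to W)\in\cW_2$. So it is the image of a morphism in $\cW_2$. It follows that $T\in\cW_2$, a contradiction.

By Lemma \ref{lem:A}(2), this shows that $\cW_2$ is torsion free as well. From now on the roles of $\cW_1$ and $\cW_2$ are symmetric.

{\it Step 3. If $S$ is a lower object of $\cW_2$, then $\Hom(\cW_1,S)=0$.}

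Embed $S$ in $M'\in\cP$, and let $I\neq0$ be the image of a morphism from an object of $\cW_1$ to $S$. Then $I\in\cW_1$. As $S$ is simple in $\cW_2$, we have $\Hom(S/I,\cP)=0$, so $S/I\in\Fac\cP$. Since also $S/I\subseteq M'/I\in\cW_1$, we get $S/I\in\cW_1$. Hence $S\in\cW_1$, a contradiction.

{\it Step 4. Let $S$ be a lower object of $\cW_2$. Let $W\in\cW_1$ have a unique simple subobject $N$ in $\cW_1$. If $\Ext^1(N,S)\neq0$, then $W$ embeds in an object of $\cW_2$.}

Choose an extension $0\to S\to Z\to W\to0$ that does not split over $N$. Let $f\colon M'\to Z$ be a morphism with $M'\in\cP$. The kernel of the composite $M'\to W$ lies in $\cW_1$, so $f$ vanishes on it by Step 3. Hence the extension splits over the image of $M'\to W$. This image lies in $\cW_1$ and cannot contain $N$, so it is zero, and $f=0$. By Lemma \ref{lem:complete}(3), $Z$ embeds in some $M''\in\cP$. Then $W$ embeds in $M''/S\in\cW_2$.

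{\it Step 5.} For $i=1,2$, let $T_i$ be any upper object and $S_i$ any lower object of $\cW_i$. Steps 2 and 4 give
\[
\Ext^1(T_1,S_2)=0=\Ext^1(T_2,S_1).
\]
In case (A) this contradicts Lemma \ref{lem:A}(3).

In case (B), we also use $\Hom(T_i,S_i)=0$. By \eqref{eq:RR},
\[
\mu(S_2)-\mu(T_1)\geq g-1,\quad\mu(S_1)-\mu(T_2)\geq g-1,\quad\mu(S_i)-\mu(T_i)\leq g-1.
\]
All four inequalities must be equalities. So all upper objects have the same slope $\mu_0$, and all lower objects have slope $\mu_1\defeq\mu_0+g-1>\mu_0$. Comparison with $T_1$ and $S_1$ by \eqref{eq:RR} shows that every simple object of $\cW_1$ has slope in $[\mu_0,\mu_1]$.

We claim that some simple object $N$ of $\cW_1$ has $\mu_0<\mu(N)<\mu_1$. For simple objects $N_0$ and $N_1$ of slopes $\mu_0$ and $\mu_1$, we have $\Ext^1(N_0,N_1)=0$ by \eqref{eq:RR}. So if the claim fails, every object of $\cW_1$ with a composition factor of slope $\mu_0$ has a simple subobject of slope $\mu_0$. This is false for the object $M$ of Step 1, which proves the claim.

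The object $N$ is neither upper nor lower, so $N\in\cP$. By \eqref{eq:RR}, $\Ext^1(T_1,N)$ and $\Ext^1(N,S_2)$ are non-zero. By Step 4, a non-split extension of $T_1$ by $N$ embeds in some $W'\in\cW_2$. Then $T_1$ embeds in $W'/N\in\cW_2$, contrary to Step 2.
\end{proof}

\begin{cor}\label{cor:chain}
The torsion free wide subcategories containing a torsion free prime $\cP$ are totally ordered by inclusion.
\end{cor}
\begin{proof}
If $\cP$ is complete, this is Theorem \ref{thm:comparable}. Otherwise write $\cP=\Filt\Sigma$, take a torsion free brick $B$ orthogonal to $\cP$, and put $\cP_B\defeq\Filt(\Sigma\cup\{B\})$.

Let $\cW$ be wide with $\cP\subsetneq\cW\subseteq\cP_B$, and let $S\notin\cP$ be a simple object of $\cW$. The members of $\Sigma$ are simple in $\cW$, so $S$ is orthogonal to $\cP$. Hence $B$ is both a quotient and a subobject of the brick $S$, which forces $S\cong B$ and $\cW=\cP_B$.

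As $\cP$ is prime, $\cP_B$ is therefore the smallest wide subcategory strictly containing $\cP$. In particular it contains every torsion free brick orthogonal to $\cP$, so it is complete by Lemma \ref{lem:complete}(2). Now apply Theorem \ref{thm:comparable}.
\end{proof}

\subsection{Central objects}
We need complete subcategories with a large supply of extensions.

\begin{dfn}
A simple object $N$ of a torsion free wide subcategory $\cQ$ is {\it central} if $\Ext^1(E,N)\neq0$ for all non-zero $E\in\Fac\cQ$, and $\Ext^1(N,F)\neq0$ for all non-zero $F\in\Sub\cQ$.
\end{dfn}

In case (A) every simple object is central, by Lemma \ref{lem:A}. The next two lemmas produce objects orthogonal to a finite semibrick.

\begin{lem}\label{lem:finiteA}
In case {\rm(A)}, $\Filt\Sigma$ is not complete for any finite semibrick $\Sigma$.
\end{lem}
\begin{proof}
Take $m\gg0$, so that $\Hom(\cO(m),S)=0=\Hom(S,\cO(-m))$ for all $S\in\Sigma$. Put $V\defeq\Ext^1(\cO(m),\cO(-m))$. The extension given by $\xi\in V$ is orthogonal to $\Filt\Sigma$ if $\xi$ stays non-zero under pull-back along every non-zero $S\to\cO(m)$ and under push-forward along every non-zero $\cO(-m)\to S$.

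Up to scalars, these morphisms are the $k$-points of a finite disjoint union $\Pi$ of projective spaces. By Lemma \ref{lem:A}(3), each of them defines a linear map of infinite rank on $V$. Rank is lower semicontinuous and $\Pi$ is noetherian. So there are a finite dimensional subspace $V_0\subseteq V$ and an open subset $\Pi_0\supseteq\Pi(k)$ over which the rank on $V_0$ exceeds $\dim\Pi$. The pairs $(f,\xi)\in\Pi_0\times V_0$ such that $f$ kills $\xi$ form a scheme of dimension less than $\dim V_0$. Since $k$ is infinite, some $k$-point of $V_0$ lies outside its image.
\end{proof}

In case (B), let $\mu^+$ and $\mu^-$ be the largest and the smallest Harder--Narasimhan slope of the members of a finite semibrick $\Sigma$. Consider the open interval
\[
I(\Sigma)\defeq\bigl(\mu^+-(g-1),\ \mu^-+(g-1)\bigr).
\]

\begin{lem}\label{lem:finiteB}
The interval $I(\Sigma)$ is non-empty. For every rational $\mu\in I(\Sigma)$, a general stable bundle of slope $\mu$ and sufficiently divisible rank is orthogonal to $\Filt\Sigma$.
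\end{lem}
\begin{proof}
Suppose $\mu^+-\mu^->g-1$. By \eqref{eq:RR} there is then a non-zero morphism from a semistable quotient of slope $\mu^-$ of some $S\in\Sigma$ to a semistable subbundle of slope $\mu^+$ of some $S'\in\Sigma$. The composite $S\to S'$ must be an isomorphism, so $\mu^+=\mu^-$, which is absurd. Hence $I(\Sigma)\neq\emptyset$.

Let $B$ be a Harder--Narasimhan factor of a member of $\Sigma$. By Faltings' theorem \cite{faltings}, the semistable bundle $B$ admits a non-zero bundle $A$ with $\Hom(A,B)=\Ext^1(A,B)=0$. Then $\mu(A)=\mu(B)-(g-1)<\mu$. For sufficiently divisible $n$, we can embed $A^{\oplus n}$ in a bundle $A'$ of the same rank and of slope $\mu$, and then $\Hom(A',B)=0$. Dually, there are bundles $A''$ of slope $\mu$ and any sufficiently divisible rank with $\Hom(B,A'')=0$.

These are finitely many non-empty open conditions on the irreducible stack of bundles of given rank and degree. Stability is another such condition, since $g\geq2$.
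\end{proof}

\begin{prop}\label{prop:central}
Every finite semibrick $\Sigma$ is contained in a semibrick $\widetilde\Sigma$ such that $\Filt\widetilde\Sigma$ is complete and has at least $|k|$ central simple objects.
\end{prop}
\begin{proof}
{\it Case} (A). By Lemmas \ref{lem:finiteA} and \ref{lem:complete}(2), we can add two bricks $S$ and $T$ to $\Sigma$. The non-split extensions of $T$ by $S$ are orthogonal to $\Filt\Sigma$, and every non-zero morphism between two of them is an isomorphism. The classes giving a fixed object lie in a subspace of $\Ext^1(T,S)$ of dimension at most $\dim\End(T)\cdot\dim\End(S)$. An infinite dimensional space is not covered by fewer than $|k|$ such subspaces, so there are at least $|k|$ of these objects. Let $\widetilde\Sigma$ be a maximal semibrick containing them and $\Sigma$.

{\it Case} (B). By Lemma \ref{lem:finiteB}, we can add to $\Sigma$ a stable bundle $N'$, and then a stable bundle $N''$ of slightly larger slope. The interval $I(\Sigma\cup\{N',N''\})$ contains both slopes. Using the lemma again, we add $|k|$ stable bundles $N$ of one slope strictly between $\mu(N')$ and $\mu(N'')$. Let $\widetilde\Sigma$ be a maximal semibrick containing all these bundles, and put $\cQ\defeq\Filt\widetilde\Sigma$. We check that each $N$ is central.

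Let $0\neq E\in\Fac\cQ$. By Lemma \ref{lem:A}(2) we may assume that $E$ is torsion free. It contains a non-zero quotient $E'$ of a simple object of $\cQ$, and either $E'\cong N''$ or $\Hom(E',N'')=0$. In both cases
\[
\mu(E')\geq\mu(N'')-(g-1)>\mu(N)-(g-1).
\]
So $\Ext^1(E',N)\neq0$ by \eqref{eq:RR}, and hence $\Ext^1(E,N)\neq0$. The condition for $\Sub\cQ$ follows dually, using $N'$.
\end{proof}

\section{Prime thick subcategories from ordered groups}\label{sec:ordered}

\subsection{Semistable objects}
In this subsection, $\cQ$ is a complete wide subcategory. Its Grothendieck group $K_0(\cQ)$ is free on the simple objects. A {\it $\cQ$-subobject} is a subobject that lies in $\cQ$, and similarly for quotients.

\begin{dfn}
Let $\Gamma$ be an ordered group. A homomorphism $\theta\colon K_0(\cQ)\to\Gamma$ is {\it admissible} if it vanishes on infinitely many central simple objects, and every element of $\Gamma$ is the value of $\theta$ on some simple object. We put
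\begin{align*}
\cQ^+&\defeq\{E\in\cQ\mid\theta(E')\geq0\text{ for all $\cQ$-quotients $E'$ of $E$}\},\\
\cQ^-&\defeq\{E\in\cQ\mid\theta(E')\leq0\text{ for all $\cQ$-subobjects $E'$ of $E$}\},
\end{align*}
and $\cP_\theta\defeq\cQ^+\cap\cQ^-$.
\end{dfn}

Thus $\cP_\theta$ consists of the $\theta$-semistable objects. It is wide, by the same argument as for real valued $\theta$ \cite{king}. For a convex subgroup $\Delta\subseteq\Gamma$, the induced homomorphism $\theta_\Delta\colon K_0(\cQ)\to\Gamma/\Delta$ is again admissible, and $\cP_\theta\subseteq\cP_{\theta_\Delta}$.

\begin{thm}\label{thm:interval}
Let $\theta\colon K_0(\cQ)\to\Gamma$ be admissible.
\begin{itemize}
\item[$(1)$] The map $\Delta\mapsto\cP_{\theta_\Delta}$ is an order isomorphism from the convex subgroups of $\Gamma$ to the wide subcategories between $\cP_\theta$ and $\cQ$.
\item[$(2)$] Every other wide subcategory containing $\cP_\theta$ contains $\cQ$.
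\end{itemize}
In particular, $\cP_\theta$ is prime if $\Gamma$ has a smallest non-zero convex subgroup.
\end{thm}

For $E\in\cQ$, the function $\theta$ takes finitely many values on the $\cQ$-subobjects of $E$. We choose a $\cQ$-subobject $E^+$ on which it is largest. Then
\begin{equation}\label{eq:HN}
E^+\in\cQ^+,\qquad E/E^+\in\cQ^-.
\end{equation}
We first show that objects of $\cQ^+$ and $\cQ^-$ can be glued to a semistable object.

\begin{lem}\label{lem:glue}
Let $E\in\cQ^+$ and $F\in\cQ^-$ satisfy $\theta(E)+\theta(F)=0$. Then there is $M\in\cP_\theta$ with a filtration $F\subseteq M'\subseteq M$ such that $M/M'\cong E$ and $M'/F\in\cP_\theta$. In particular,
\[
\cQ^+\subseteq\Fac\cP_\theta,\qquad\cQ^-\subseteq\Sub\cP_\theta.
\]
\end{lem}
\begin{proof}
Consider the pairs $(u,v)$ of non-zero morphisms $u\colon S\to E$ and $v\colon F\to S'$, with $S$ and $S'$ simple in $\cQ$. They form a noetherian space in the Zariski topology. Given such a pair and any central $N$, there are $a\in\Ext^1(E,N)$ and $b\in\Ext^1(N,F)$ with
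\begin{equation}\label{eq:detect}
u^*a\neq0\quad\text{and}\quad v_*b\neq0,
\end{equation}
because $u$ is injective and $v$ is surjective. Condition \eqref{eq:detect} is open in $(u,v)$. By noetherian induction, we find pairwise non-isomorphic central objects $N_1,\dots,N_r$ with $\theta(N_i)=0$, and classes $(a_i,b_i)$, such that every pair satisfies \eqref{eq:detect} for some $i$.

Let $M'$ be the extension of $\bigoplus_iN_i$ by $F$ with class $(b_i)$. Let $M$ be an extension of $E$ by $M'$ whose class lifts $(a_i)$. We claim that every $\cQ$-subobject $U$ of $M$ is contained in $M'$ or contains $F$.

Suppose not. Choose $u$ factoring through the image of $U$ in $E$, and $v$ vanishing on $U\cap F$. The image of $U\cap M'$ in $\bigoplus_iN_i$ is $\bigoplus_{i\in J}N_i$ for some subset $J$. For $i\notin J$, the class $a_i$ splits over the image of $U$, so $u^*a_i=0$. For $i\in J$, the class $b_i$ comes from $\Ext^1(N_i,U\cap F)$, so $v_*b_i=0$. This contradicts our choice and proves the claim.

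If $U\subseteq M'$, then $\theta(U)=\theta(U\cap F)\leq0$. If $U\supseteq F$, then $\theta(M/U)$ equals the value of $\theta$ on a $\cQ$-quotient of $E$, so again $\theta(U)\leq\theta(M)=0$. Hence $M\in\cP_\theta$.

For the last assertion, pair the given object with a simple object on which $\theta$ takes the opposite value.
\end{proof}

\begin{lem}\label{lem:Pcomplete}
The wide subcategory $\cP_\theta$ is complete.
\end{lem}
\begin{proof}
It is non-zero, and we may assume that $\Gamma\neq0$. We first prove that
\begin{equation}\label{eq:visible}
F\in\Sub\cQ,\quad F\notin\cQ\quad\Longrightarrow\quad\Hom(F,\cP_\theta)\neq0.
\end{equation}
Embed $F$ in an object $M_0\in\cQ$ of minimal length, and put $C\defeq M_0/F\neq0$. Take a central $N$ with $\theta(N)=0$ and a simple $S$ with $\theta(S)<-\theta(M_0)$. By centrality there are a non-split extension $0\to S\to L\to N\to0$ and a non-zero class $a\in\Ext^1(C,N)$. Lift $a$ to $\Ext^1(C,L)$ and pull it back to $M_0$. We obtain an extension
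\[
0\to L\to M_1\to M_0\to0
\]
and a lift $F\subseteq M_1$ of the given embedding, such that $M_1/(F+S)$ is the extension with class $a$.

Let $U$ be a $\cQ$-subobject of $M_1$ containing $F$. It maps onto $M_0$, by minimality. If $U\cap L\subseteq S$, then $(U+S)/(F+S)$ splits $a$, which is impossible. Hence $U\cap L=L$ and $U=M_1$. Since $\theta(M_1)<0\leq\theta(M_1^+)$, it follows that $M_1^+$ does not contain $F$. So $F$ maps non-trivially to $M_1/M_1^+$, which lies in $\Sub\cP_\theta$ by \eqref{eq:HN} and Lemma \ref{lem:glue}. This proves \eqref{eq:visible}.

Reversing all arrows and the sign of $\theta$ in this argument gives
\begin{equation}\label{eq:covisible}
E\in\Fac\cQ,\quad E\notin\cQ\quad\Longrightarrow\quad\Hom(\cP_\theta,E)\neq0.
\end{equation}

Now let $Z$ be orthogonal to $\cP_\theta$, and let $K$ be its largest subobject in $\Fac\cQ$. Then $K\in\cQ$ by \eqref{eq:covisible}. By Lemma \ref{lem:complete}, we have $\Hom(\cQ,Z/K)=0$ and $Z/K\in\Sub\cQ$. So $Z/K\in\cQ$ by \eqref{eq:visible}, and thus $Z\in\cQ$. By \eqref{eq:HN} and Lemma \ref{lem:glue}, $Z^+\in\Fac\cP_\theta$ and $Z/Z^+\in\Sub\cP_\theta$. Both must vanish, so $Z=0$.
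\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $\cW$ be wide with $\cP_\theta\subseteq\cW\subseteq\cQ$. For $E$ and $F$ as in Lemma \ref{lem:glue}, we have
\[
E\in\cW\iff M'\in\cW\iff F\in\cW.
\]
Every element of $\Gamma$ is the value of $\theta$ on a simple object. Hence, whether an object $E$ of $\cQ^+\cup\cQ^-$ lies in $\cW$ depends only on $|\theta(E)|$. Let $\Delta\subseteq\Gamma$ be the set of values of $\theta$ on $\cW\cap(\cQ^+\cup\cQ^-)$. It contains $0$ and is stable under change of sign.

For $\gamma,\gamma'\geq0$, consider the direct sum of two simple objects with these values. It shows that $\gamma+\gamma'\in\Delta$ if and only if $\gamma,\gamma'\in\Delta$. Thus $\Delta$ is a convex subgroup.

Let $E\in\cQ$ be arbitrary. Since $E/E^+\in\Sub\cP_\theta$, the subobject $E^+$ is the kernel of a morphism from $E$ to an object of $\cP_\theta$. Therefore
\[
E\in\cW\iff E^+,\,E/E^+\in\cW\iff\theta(E^+),\,\theta(E)\in\Delta\iff E\in\cP_{\theta_\Delta}.
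\]
So $\cW=\cP_{\theta_\Delta}$. The subgroup $\Delta$ is determined by the simple objects of $\cQ$ that lie in $\cP_{\theta_\Delta}$, and (1) follows.

By Lemma \ref{lem:Pcomplete} and Theorem \ref{thm:comparable}, every wide subcategory containing $\cP_\theta$ is comparable with $\cQ$. This proves (2).
\end{proof}

\subsection{Matsui spectrum for projective varieties}
Let $G$ be an abelian group. Let $\Ord(G)$ be the set of surjective homomorphisms $v\colon G\to\Gamma_v$ onto ordered groups with finitely many convex subgroups, up to isomorphism of $\Gamma_v$. We give it the topology generated by the sets
\[
\{v\mid v(x)\geq0\}\qquad(x\in G).
\]
These sets separate points. For free groups of finite rank, this is a toric Zariski--Riemann space as in \cite{ei}.

\begin{exa}\label{exa:RZ}
Let $K$ be a finitely generated field extension of $k$. Its {\it Riemann--Zariski space} is the set of valuation rings of $K$ containing $k$, with the topology generated by the sets $\{R\mid x\in R\}$ for $x\in K$. These valuations have finite rank, so this is a subspace of $\Ord(K^\times)$. It contains a chain of specializations whose length is the transcendence degree of $K$. Note that $|K^\times|=|k|$.
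\end{exa}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The space $\tspec\Db(X)$ is non-empty. For every abelian group $G$ with $|G|\leq|k|$, each non-empty open subset of $\tspec\Db(X)$ contains a subspace homeomorphic to $\Ord(G)$.
\end{thm}
\begin{proof}
A neighborhood of a torsion free prime $\cP$ contains all torsion free primes that contain a suitable finite set of simple objects of $\cP$. So it is enough to embed $\Ord(G)$ in the space of torsion free primes containing a given finite semibrick $\Sigma$. The case $\Sigma=\{\cO_X\}$ then gives non-emptiness.

Take $\cQ=\Filt\widetilde\Sigma$ as in Proposition \ref{prop:central}. Choose distinct objects $S_y\in\widetilde\Sigma\setminus\Sigma$, indexed by $y\in\bZ\oplus G$, leaving infinitely many central objects unused. For $v\in\Ord(G)$, order $\bZ\oplus\Gamma_v$ lexicographically and define
\[
\theta_v\colon K_0(\cQ)\to\bZ\oplus\Gamma_v,\qquad\theta_v(S_{(n,x)})\defeq(n,v(x)),
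\]
with $\theta_v=0$ on all other simple objects. This is admissible. Its target is non-zero and has finitely many convex subgroups. By Theorem \ref{thm:interval}, $\cP_{\theta_v}$ is a torsion free prime, and it contains $\Sigma$.

For $E\in\cQ$, the condition $E\in\cP_{\theta_v}$ consists of finitely many inequalities $\theta_v(c)\geq0$, for classes $c\in K_0(\cQ)$ independent of $v$. Each of them is always true, always false, or of the form $v(x)\geq0$. Hence the map $v\mapsto\cP_{\theta_v}$ is continuous.

Fix an unused central object $N$, and let $x\in G$. Take a non-split extension $L$ of $N$ by $S_{(0,-x)}$, and lift a non-zero class of $\Ext^1(S_{(0,x)},N)$ to an extension $M_x$ of $S_{(0,x)}$ by $L$. The only non-zero proper $\cQ$-subobjects of $M_x$ are $S_{(0,-x)}$ and $L$. Therefore
\[
M_x\in\cP_{\theta_v}\iff v(x)\geq0.
\]
So the generating open subsets of $\Ord(G)$ are preimages of open subsets, and the map is a homeomorphism onto its image.
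\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $X$ be any smooth projective variety over an algebraically closed field. Then $\spec\Db(X)$ has finite dimension if and only if $X$ is a point, $\bP^1$ or an elliptic curve.
\end{cor}
\begin{proof}
In these three cases the dimension is at most one. This is clear for a point, and follows from \cite[Example 4.10]{matsui} and \cite[Corollary 4.7, Theorem 4.11]{ho1} for the curves. Every other $X$ is of type (A) or (B), so Theorem \ref{thm:main} and Example \ref{exa:RZ} apply.
\end{proof}

\subsection{Matsui spectrum for curves}
In this subsection we are in case (B). Let $\cQ_0$ be the wide subcategory of semistable bundles of degree zero.

\begin{lem}\label{lem:Q0}
The category $\cQ_0$ is complete, all of its $|k|$ simple objects are central, and the only wide subcategory strictly containing it is $\coh X$.
\end{lem}
\begin{proof}
Centrality follows from \eqref{eq:RR} and Lemma \ref{lem:A}(2).

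Let $F$ be a bundle with no subsheaf of positive degree. We show that $F$ embeds in an object of $\cQ_0$ of the same rank. Among the bundles $M\supseteq F$ of that rank with no subsheaf of positive degree, take one of maximal degree. Suppose $\deg M<0$. Then the largest subsheaf $M_0$ of degree zero is a proper subbundle. Choose an elementary modification $M'\supset M$ of colength one in which $M_0$ stays saturated. A subsheaf $U\subseteq M'$ of positive degree would have $\deg(U\cap M)=0$, so $U\cap M\subseteq M_0$ and hence $U\subseteq M_0$, which is absurd. Thus $M'$ contradicts the choice of $M$. So $\deg M=0$ and $M\in\cQ_0$.

A bundle outside $\cQ_0$ has a semistable quotient of negative slope or a semistable subbundle of positive slope. By the previous paragraph and its dual, it is not orthogonal to $\cQ_0$. Hence $\cQ_0$ is complete.

Finally, suppose that $\cW\supsetneq\cQ_0$ is torsion free. As in Step 1 of the proof of Theorem \ref{thm:comparable}, some stable bundle of degree zero has a non-zero proper subsheaf $F\in\cW$. Then $\deg F<0$, and the embedding $F\subseteq M$ above has a non-zero torsion cokernel lying in $\cW$. This is a contradiction, and the last assertion follows from \cite[Corollary 4.2]{el}.
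\end{proof}

\begin{thm}\label{thm:curve}
For a lattice $\Lambda$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\Lambda\cong\Th(\Db(X)/\cP)$ for some prime thick subcategory $\cP$.
\item[$(2)$] $\Lambda$ is the lattice of lower sets of a totally ordered set $J$ with $|J|\leq|k|$ that has a least and a greatest element.
\end{itemize}
\end{thm}
\begin{proof}
Assume (1). If $\cP$ is torsion free, $\Lambda$ is totally ordered by Corollary \ref{cor:chain} and \cite[Corollary 4.2]{el}. Otherwise $\cP$ corresponds to a point of $X$ by \eqref{eq:curve}. Then $\Lambda$ is the lattice of thick subcategories over a field or a discrete valuation ring, and is again totally ordered.

Let $J$ be the set of non-zero thick subcategories of $\Db(X)/\cP$ generated by one object. Taking unions identifies the lower sets of $J$ with $\Lambda$. There are at most $|k|$ objects up to isomorphism. The set $J$ has a least element because $\cP$ is prime, and a greatest element because $\Db(X)$ is generated by one object.

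Assume (2). Remove the greatest element of $J$ to get $J'$, and order $\Gamma\defeq\bigoplus_{J'}\bZ$ by the sign of the non-zero coordinate of largest index. The convex subgroups of $\Gamma$ correspond to the lower sets of $J'$. Since $|\Gamma|\leq|k|$, there is an admissible $\theta\colon K_0(\cQ_0)\to\Gamma$. By Theorem \ref{thm:interval} and Lemma \ref{lem:Q0}, the wide subcategories containing $\cP_\theta$ are the $\cP_{\theta_\Delta}$ and $\coh X$. They form a lattice isomorphic to $\Lambda$. As $J$ has a least element, $\cP_\theta$ is prime.
\end{proof}

In particular, no variety of dimension at least two embeds in $\spec\Db(X)$, although its Riemann--Zariski space does. We also obtain a purely topological description of the Fourier--Mukai locus.

\begin{cor}\label{cor:FM}
Let $C$ be a smooth projective curve of positive genus over an algebraically closed field. The Fourier--Mukai locus of $\Db(C)$ is the set of points of $\spec\Db(C)$ that have a neighborhood of finite dimension.
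\end{cor}
\begin{proof}
In genus one, both sets are the whole space by \cite[Theorem 4.11]{ho1} and Corollary \ref{cor:dichotomy}. In higher genus, the Fourier--Mukai locus is $\bspec\Db(C)$, because it lies in the Serre invariant locus, which equals the Balmer spectrum by \cite[Corollary 5.4]{ho1}. Now apply \eqref{eq:curve} and Theorem \ref{thm:main}.
\end{proof}

In higher dimension our method sees only the primes that contain every object supported in codimension at least two. It therefore leaves the following open.

\begin{ques}
Let $X$ be a smooth projective complex variety of dimension at least two. Does the topological space $\spec\Db(X)$ determine $\Db(X)$, up to an automorphism of the ground field?
\end{ques}

\section{Serre invariant prime thick subcategories}\label{sec:serre}

In this section, $X$ is a smooth projective variety over an algebraically closed field. The {\it Serre invariant locus} $\sspec\Db(X)$ consists of the primes preserved by the Serre functor, or equivalently by $(-)\otimes\omega_X$ \cite[Definition 5.1]{ho1}.

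Of a {\it good minimal model} of $X$ we use only the following properties. It is a normal projective variety $X'$ with a birational map $X\dashrightarrow X'$ whose inverse contracts no divisor. Moreover, there is a surjective morphism $f\colon X'\to B$ with $\dim B=\kappa(X)\geq0$ such that $mK_{X'}$ is linearly equivalent to the pull-back of a Cartier divisor on $B$, for some $m>0$.

\begin{thm}\label{thm:serre}
If $X$ has a good minimal model and $\kappa(X)\leq\dim X-2$, then $\sspec\Db(X)$ contains arbitrarily long chains of primes. In particular, it has infinite dimension.
\end{thm}
\begin{proof}
The generic fiber $Y$ of $f$ is a normal projective variety of dimension at least two over the function field of $B$. So $Y$ is of type (A). Some open subset of $X'$ with complement of codimension at least two is isomorphic to an open subset of $X$. Hence $\cA(Y)$ is a Serre quotient of $\coh X$. As in Proposition \ref{prop:wide}, the wide subcategories of $\cA(Y)$ correspond to the thick subcategories of $\Db(X)$ containing the kernel of $\Db(X)\to\Db(\cA(Y))$, and primes correspond to primes.

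Tensoring with $\omega_X$ induces a rank preserving autoequivalence $\tau$ of $\cA(Y)$ with $\tau^m\cong\operatorname{id}$. It is enough to find long chains of $\tau$-invariant primes in $\cA(Y)$.

Let $E$ be torsion free. Composing the translates of a monomorphism $E\to\tau^iE$ gives an injective endomorphism of $E$, which is invertible because $\End(E)$ is finite dimensional. So every such monomorphism is an isomorphism. In particular, the orbit of $\cO_Y$ is a semibrick. By Zorn's lemma it lies in a maximal $\tau$-invariant semibrick $\Sigma$. Put $\cQ\defeq\Filt\Sigma$.

We claim that $\cQ$ is complete. If not, let $E\neq0$ be orthogonal to $\cQ$ and of minimal rank. The image of a non-zero morphism $E\to\tau^iE$ is orthogonal to $\cQ$, so the morphism is injective, and hence invertible. Then the orbit of $E$ can be added to $\Sigma$, a contradiction.

By Lemma \ref{lem:finiteA}, $\Sigma$ is infinite, so it has infinitely many orbits. All its members are central. Hence for every $n$ there is an admissible $\theta\colon K_0(\cQ)\to\bZ^n$ that is constant on orbits, where $\bZ^n$ is ordered lexicographically. By Theorem \ref{thm:interval}, the $n$ proper convex subgroups $\Delta$ of $\bZ^n$ give a chain of $n$ distinct primes $\cP_{\theta_\Delta}$. All of them are $\tau$-invariant.
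\end{proof}

\begin{exa}
If $\omega_X$ is torsion and $\dim X\geq2$, we may take $X'=X$ and let $B$ be a point. Thus \eqref{eq:ito} fails for all such $X$, including those without spherical objects, such as abelian varieties. It also fails for every surface of Kodaira dimension zero and for every complex threefold of Kodaira dimension zero or one, since these have good minimal models.
\end{exa}

\end{document}
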